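# The Connes–Moscovici characteristic map for arbitrary traces, and BV structures on the cohomology of finite-dimensional Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menichi proved that the Connes–Moscovici characteristic map is a Lie algebra morphism when the modular pair is $(\delta,1)$ and the trace is nondegenerate. We extend this to all traces and, on $\sigma$-invariant cochains, to all modular pairs in involution $(\delta,\sigma)$. Menichi also proved that $\mathrm{Ext}_H(k,k)\hookrightarrow HH(H,H)$ is an inclusion of Batalin–Vilkovisky (BV) algebras when $H$ is a finite-dimensional unimodular pivotal Hopf algebra. We prove this for every finite-dimensional Hopf algebra in characteristic zero. In every positive characteristic we construct a finite-dimensional Hopf algebra for which neither side is a BV algebra.

## 1. Known and new results

Throughout, $k$ is a field; in Theorem A it may be any commutative ring. Let $K$ be a Hopf algebra with a character $\delta$, and put $S_\delta(h)=\delta(h_{(1)})S(h_{(2)})$. A *modular pair in involution* is a pair $(\delta,\sigma)$ with $\sigma$ group-like, $\delta(\sigma)=1$ and $S_\delta^2=\mathrm{Ad}\,\sigma$.

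Let $A$ be a left $K$-module algebra. A functional $\tau$ on $A$ is

- *$\delta$-invariant* if $\tau(ha)=\delta(h)\tau(a)$;
- a *$\sigma$-trace* if $\tau(ab)=\tau(b\,\sigma(a))$;
- *nondegenerate* if $b\mapsto\tau(-\,b)$ is a bijection $A\to A^*$.

Put
$$\Phi(h_1\otimes\dots\otimes h_n)(a_1,\dots,a_n)=h_1(a_1)\cdots h_n(a_n),\qquad \tau_f(a_0,\dots,a_n)=\tau\big(a_0f(a_1,\dots,a_n)\big).$$
For a $\delta$-invariant $\sigma$-trace, $h\mapsto\tau_{\Phi(h)}$ induces the characteristic map $\chi_\tau:HC_{(\delta,\sigma)}(K)\to HC(A)$ of [CM]. As in [M2], cyclic cohomology is computed from Connes' complex of cyclic cochains.

### Previous results

Menichi [M2] proved the following.

1. If $\sigma=1$ and $\tau$ is nondegenerate, then $\chi_\tau$ preserves Lie brackets of degree $-1$, and $\Phi:\mathrm{Cotor}_K(k,k)\to HH(A,A)$ is a BV morphism.
2. If $H$ is a finite-dimensional unimodular Hopf algebra which is pivotal ($S^2$ is conjugation by a group-like element), then the Gerstenhaber inclusion $\mathrm{Ext}_H(k,k)\hookrightarrow HH(H,H)$ of [FS] is a BV morphism.

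He notes that his brackets require both hypotheses in (1), and expects that nondegeneracy can be weakened. Over a field, nondegeneracy forces $\dim A<\infty$, which excludes the algebras of Connes and Moscovici.

Kowalzig [K1, K2] extended the BV structures to Hopf algebroids with stable anti-Yetter–Drinfeld coefficients. The strongest version of (2) known to me is due to Schweigert and Woike [SW]. It is a framed $E_2$ statement for finite tensor categories, still assumed unimodular and pivotal.

Lambre–Zhou–Zimmermann [LZZ], and independently Volkov [V], showed that $HH(A,A)$ is BV for Frobenius algebras with semisimple Nakayama automorphism. Lambre, Zhou and Zimmermann asked whether semisimplicity is needed. It is not needed for self-injective Nakayama algebras [BIKLZ]. Herscovich and Li [HL] report that there is no BV structure for the Fomin–Kirillov algebra on three generators, which is Frobenius but is not an ordinary Hopf algebra.

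### New results

Let $\tau$ be any trace on any algebra $A$. Call a class in $HC(A)$ *Hamiltonian* if it is represented by a cyclic cocycle $\tau_f$, where $f$ is an $A$-valued Hochschild cocycle. These classes form a subspace $\mathrm{Ham}(A,\tau)$, which is all of $HC(A)$ if $\tau$ is nondegenerate.

For general $\sigma$ we introduce a weight $l\in\mathbb Z$.

- $HC_{[l]}(K)$ is computed from the $\mathrm{Ad}\,\sigma$-invariant tensors, using the Connes–Moscovici operators with $\sigma^l$ in place of $\sigma$. The cyclic operator is thus $h_1\otimes\dots\otimes h_n\mapsto S_\delta(h_1)\cdot(h_2\otimes\dots\otimes h_n\otimes\sigma^l)$.
- $HC_{[l]}(A)$ is the twisted cyclic cohomology (cf. [KMT]) of $\sigma$-invariant cochains, with cyclic operator $\varphi\mapsto\varphi(\sigma^{l-1}a_n,a_0,\dots,a_{n-1})$.
- $\mathrm{Ham}_{[l]}(A,\tau)\subset HC_{[l]}(A)$ consists of the classes $[\tau_f]$, where $f$ is a $\sigma$-equivariant Hochschild cocycle with values in $A$ with right action twisted by $\sigma^l$.

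In weight $1$ the two complexes are the $\sigma$-invariant parts of the source and target complexes of $\chi_\tau$.

**Theorem A.** *Let $(\delta,\sigma)$ be any modular pair in involution, $A$ any $K$-module algebra, and $\tau$ any $\delta$-invariant $\sigma$-trace.*

1. *Suppose $\sigma=1$. Then $[\tau_f,\tau_g]=\tau_{[f,g]}$ defines a Lie bracket of degree $-1$ on $\mathrm{Ham}(A,\tau)$, and $\chi_\tau$ is a Lie algebra morphism $HC_{(\delta,1)}(K)\to\mathrm{Ham}(A,\tau)$.*
2. *For arbitrary $\sigma$, the formula for $\chi_\tau$ defines a morphism of graded Lie algebras*
$$\bigoplus_{l\in\mathbb Z}HC_{[l]}(K)\longrightarrow\bigoplus_{l\in\mathbb Z}\mathrm{Ham}_{[l]}(A,\tau).$$
*The brackets have degree $-1$ and add weights. The weight-one component is the characteristic map on $\sigma$-invariant cochains.*

The BV statement needs no modular pair. "Semisimple" means diagonalizable over $\bar k$.

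**Theorem B.** *Let $\delta$ be a character of $K$, and let $A$ be a $K$-module algebra with a nondegenerate $\delta$-invariant functional $\tau$. Define $\nu$ by $\tau(ab)=\tau(b\,\nu(a))$. If $S_\delta^2$ and $\nu$ are semisimple, then $\mathrm{Cotor}_K(k,k)$ and $HH(A,A)$ are BV algebras and $\Phi$ is a BV morphism. Over any field, neither semisimplicity hypothesis can be omitted.*

The *modular character* $\alpha$ of a finite-dimensional Hopf algebra $H$ is defined by $\Lambda h=\alpha(h)\Lambda$, where $\Lambda\neq0$ is a left integral. It has finite order.

**Theorem C.** *For a field $k$ and an integer $m\ge1$, the following are equivalent. Here $H$ ranges over all finite-dimensional Hopf algebras over $k$ with $\alpha^m=\varepsilon$.*

1. *$2m\ne0$ in $k$.*
2. *For every $H$, the Gerstenhaber inclusion $\mathrm{Ext}_H(k,k)\hookrightarrow HH(H,H)$ is an inclusion of BV algebras.*
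3. *For every $H$, the Gerstenhaber algebra $\mathrm{Ext}_H(k,k)$ admits a BV operator.*
4. *For every $H$, the Gerstenhaber algebra $HH(H,H)$ admits a BV operator.*

*In characteristic $p$ the counterexample has dimension $p^{4p+1}$.*

Thus in characteristic zero both the unimodular and the pivotal hypotheses are unnecessary. In odd characteristic the pivotal hypothesis is unnecessary. In characteristic $2$ it cannot be dropped. Moreover, the question of [LZZ] has a negative answer even for Hopf algebras, in every positive characteristic.

The BV structure on the target in Theorem B is that of [LZZ, V], and the device of passing to invariant cochains comes from those papers and [KK]. We do not treat general finite tensor categories.

## 2. Operads acting on cyclic modules

Let $O$ be a nonsymmetric operad with multiplication $\mu\in O(2)$ and unit $e\in O(0)$. For $f\in O(m)$ put $|f|=m-1$, and set
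$$f\circ g=\sum_{i=1}^m(-1)^{(i-1)|g|}f\circ_ig,\qquad [f,g]=f\circ g-(-1)^{|f||g|}g\circ f,$$
$$df=-[f,\mu]=\mu\circ_2f+\sum_{i=1}^m(-1)^if\circ_i\mu+(-1)^{m+1}\mu\circ_1f .$$
With the product $\mu(f,g)$, the cohomology $H(O)$ is a Gerstenhaber algebra. Menichi's bracket is $(-1)^{|f||g|}[f,g]$; this difference of convention affects none of our statements.

Let $\theta$ be an endomorphism of $O$ fixing $\mu$ and $e$. The following notion is a variant of the dual of Kowalzig's cyclic opposite modules [K3].

A *$\theta$-cyclic $O$-module* consists of modules $M(n)$, $n\geq0$, whose elements have inputs numbered $0,\dots,n$. We put $M(-1)=0$. For $\varphi\in M(n)$, $f\in O(m)$ and $0\le i\le n$ there are insertions $\varphi\circ_if\in M(n+|f|)$ satisfying the usual operadic associativity and unit axioms. There are also maps $t:M(n)\to M(n)$ with
$$t(\varphi\circ_if)=t\varphi\circ_{i-1}f\quad(1\le i\le n),\qquad t^m(\varphi\circ_0f)=t\varphi\circ_n\theta f.\tag{1}$$
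We call $M$ *cyclic* if $\theta=1$ and $t^{n+1}=1$ on $M(n)$.

Put $\varphi\bullet_if=(-1)^{i|f|}\varphi\circ_if$. On $M(n)$ put $\lambda=(-1)^nt$ and $N=\sum_{j=0}^n\lambda^j$. Then (1) holds verbatim with $\lambda,\bullet$ in place of $t,\circ$. Signed insertions of $f$ and $g$ in different inputs commute up to $(-1)^{|f||g|}$.

Let $\partial_i\varphi=\varphi\bullet_i\mu$ for $0\le i\le n$, and let $\partial_{n+1}=\lambda\partial_0$. Put $b'=\sum_{i\le n}\partial_i$ and $b=b'+\partial_{n+1}$. By (1), $\lambda\partial_i=\partial_{i-1}\lambda$ for $1\le i\le n+1$. These relations alone give the standard identities
$$(1-\lambda)b=b'(1-\lambda),\qquad bN=Nb'.\tag{2}$$
The complex of cyclic cochains is $M_\lambda=\ker(1-\lambda)$, with differential $b$.

A *pairing* is an element $\beta\in M(1)$ with $t\beta=\beta$ and $\beta\circ_0\mu=\beta\circ_1\mu$. It defines $\iota:O(n)\to M(n)$ by $\iota f=\beta\circ_1f$. We have
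$$\iota(f\circ_ig)=\iota f\circ_ig,\qquad t\iota f=\beta\circ_0f,\qquad t\iota\mu=\iota\mu,\qquad \iota d=b\iota.\tag{3}$$
The first three identities are immediate. For the last, $\iota(\mu\circ_2f)=(\beta\circ_0\mu)\circ_2f=\iota f\circ_0\mu$, and applying $t$ to this element gives $\iota(\mu\circ_1f)$.

The next lemma is an operadic form of the classical Lie derivative on cyclic cochains.

**Lemma 1.** *Let $M$ be cyclic. For $\varphi\in M_\lambda(n)$ and $f\in O(m)$, put $\varphi\cdot f=N(\varphi\bullet_0f)\in M_\lambda$. Then*
$$\varphi\cdot f=\sum_{j=0}^{m-1}\lambda^j(\varphi\bullet_0f)+\sum_{i=1}^n\varphi\bullet_if,\tag{4}$$
$$(\varphi\cdot f)\cdot g-(-1)^{|f||g|}(\varphi\cdot g)\cdot f=\varphi\cdot[f,g].\tag{5}$$
*In particular $b\varphi=\varphi\cdot\mu$.*

*Proof.* By (1), $\lambda^{m+j}(\varphi\bullet_0f)=\varphi\bullet_{n-j}f$ for $0\le j<n$. This proves (4).

Put $\xi=\varphi\bullet_0f$. Since $(\lambda^j\xi)\bullet_0g=\lambda^j(\xi\bullet_jg)$ and $N\lambda=N$,
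$$(\varphi\cdot f)\cdot g=\sum_{j=0}^{n+|f|}N(\xi\bullet_jg)=\varphi\cdot(f\circ g)+\sum_{i=1}^nP_i(f,g),$$
where
$$P_i(f,g)=N\big((\varphi\bullet_0f)\bullet_{i+|f|}g\big)=(-1)^{|f||g|}N\big((\varphi\bullet_ig)\bullet_0f\big).$$
By (1) again,
$$\lambda^{m+i-1}\big((\varphi\bullet_ig)\bullet_0f\big)=(\varphi\bullet_0g)\bullet_{n+1-i+|g|}f.$$
Hence $P_i(f,g)=(-1)^{|f||g|}P_{n+1-i}(g,f)$, and these terms cancel in (5). ∎

**Lemma 2.** *Let $M$ be cyclic with a pairing. Then $\mathfrak g=\iota^{-1}(M_\lambda)$ is a dg Lie subalgebra of $O$, and the kernel of $\iota_*:H(\mathfrak g)\to H(M_\lambda)$ is a Lie ideal. Hence the image of $\iota_*$ is a graded Lie algebra, functorially in $(O,M,\beta)$.*

*Proof.* Let $f\in\mathfrak g(n)$ and $g\in\mathfrak g(m)$. We compute $\iota f\cdot g$ by (4). First,
$$\sum_{i=1}^n\iota f\bullet_ig=(-1)^{|g|}\iota(f\circ g).$$
Next, $\beta\circ_0g=t\iota g=(-1)^m\iota g$, so
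$$\iota f\bullet_0g=(\beta\circ_0g)\circ_mf=(-1)^{m+m|f|}\iota g\bullet_mf.$$
Since $\lambda^j(\iota g\bullet_mf)=\iota g\bullet_{m-j}f$, the other sum in (4) equals $(-1)^{m+m|f|+|f|}\iota(g\circ f)$. Adding the two sums gives
$$\iota f\cdot g=(-1)^{|g|}\iota[f,g].\tag{6}$$
Thus $\mathfrak g$ is closed under brackets. It contains $\mu$, so it is closed under $d$.

Now suppose $dg=0$ and $\iota f=b\varphi$ with $\varphi\in M_\lambda$. By (6) and (5),
$$\iota[f,g]=\pm(\varphi\cdot\mu)\cdot g=\pm(\varphi\cdot g)\cdot\mu=\pm b(\varphi\cdot g).$$
So the kernel of $\iota_*$ is an ideal. ∎

A *cyclic operad with multiplication* is an operad with multiplication and operators $t$ satisfying $t^{n+1}=1$ in arity $n$, $t\mu=\mu$, and
$$t(f\circ_ig)=tf\circ_{i-1}g\quad(i\ge2),\qquad t(f\circ_1g)=tg\circ_ntf\quad(g\text{ of arity }n\ge1).$$
Menichi [M1, Theorem 1.4] proved that Connes' operator makes its cohomology a BV algebra, naturally in the cyclic operad.

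**Lemma 3.** *Let $M$ be $\theta$-cyclic, with a pairing for which $\iota$ is bijective. Then $\iota^{-1}t\iota$ makes the fixed suboperad $O^\theta$ a cyclic operad with multiplication. If $\theta$ is semisimple on each $O(n)$, then $H(O^\theta)\to H(O)$ is an isomorphism.*

*Proof.* Transport $t$ to $O$ by $\iota$. For $f\in O(n)$,
$$t^{n+1}\iota f=t^n(\beta\circ_0f)=\beta\circ_1\theta f,$$
so $t^{n+1}=\theta$. In particular $t$ preserves $O^\theta$. The identity $t\mu=\mu$ and the axiom for $i\ge2$ follow from (1) and (3). For $g$ of arity $n\geq 1$,
$$t\iota(f\circ_1g)=\iota(tf)\circ_0g=(\beta\circ_0g)\circ_ntf=\iota(tg\circ_ntf).$$
This proves the first assertion.

Put $\kappa\varphi=\varphi\circ_0e$. Then $\kappa b'+b'\kappa=1$. By (2), the operator $B=N\kappa(1-\lambda)$ satisfies
$$bB+Bb=N(1-\lambda)=1-t^{n+1}.$$
Hence $1-\theta$ is zero on $H(O)$. If $\theta$ is semisimple, then $O=O^\theta\oplus(1-\theta)O$ as complexes. The map $1-\theta$ is invertible on the second summand, so that summand is acyclic. ∎

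## 3. Proof of Theorem A

### The two modules

Let $O_A(n)=\mathrm{Hom}(A^{\otimes n},A)$ and $M_A(n)=\mathrm{Hom}(A^{\otimes(n+1)},k)$, with insertion given by composition. Put $\beta_A(a,b)=\tau(ab)$, so that $\iota f=\beta_A\circ_1f=\tau_f$.

Let $O_K(n)=K^{\otimes n}$ be the cobar operad. Its multiplication is $1\otimes1$, and inserting $v\in K^{\otimes m}$ in a slot containing $h$ replaces $h$ by $h\cdot v$. Here the dot denotes diagonal left multiplication. Then $H(O_K)=\mathrm{Cotor}_K(k,k)$, and $\Phi:O_K\to O_A$ is a morphism of operads with multiplication [M2].

Following Crainic [Cr], put $M_K(n)=k_\delta\otimes_KK^{\otimes(n+1)}$. We use the same insertions and put $\beta_K=1\otimes1$. The antipode axiom gives
$$(h\cdot v)\otimes v'=v\otimes(S_\delta(h)\cdot v')\quad\text{in }M_K.\tag{7}$$
The map $\iota:v\mapsto1\otimes v$ is bijective, with inverse $h\otimes v\mapsto S_\delta(h)\cdot v$.

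By $\delta$-invariance of $\tau$, the formula
$$\chi(h_0\otimes\dots\otimes h_n)(a_0,\dots,a_n)=\tau\big(h_0(a_0)\cdots h_n(a_n)\big)$$
defines a map $\chi:M_K\to M_A$. It satisfies $\chi(\varphi\circ_if)=\chi\varphi\circ_i\Phi f$, $\chi\beta_K=\beta_A$ and $\chi\iota=\chi_\tau$.

For any character $\delta$, the rotation
$$h_0\otimes v\longmapsto v\otimes S_\delta^2(h_0)\tag{8}$$
is well defined on $M_K$. Indeed, $S_\delta$ is antimultiplicative, so $S_\delta(h_{(2)})S_\delta^2(h_{(1)})=S_\delta\big(S_\delta(h_{(1)})h_{(2)}\big)=\delta(h)1$. By (7) it follows that
$$h_{(2)}\cdot v\otimes S_\delta^2(h_{(1)}h_0)=\delta(h)\,v\otimes S_\delta^2(h_0).$$

Now let $(\delta,\sigma)$ be a modular pair in involution. Compose (8) with right multiplication by $\sigma$ in the last slot, obtaining
$$t(h_0\otimes v)=v\otimes\sigma h_0.$$
This satisfies (1) with $\theta=1$ because $\sigma$ is group-like, and $t^{n+1}=\delta(\sigma)=1$. By (7), $\iota$ identifies $t$ and $b$ with the Connes–Moscovici operators.

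On $M_A$ use the ordinary rotation $(t\varphi)(a_0,\dots,a_n)=\varphi(a_n,a_0,\dots,a_{n-1})$. Both modules are now cyclic, and the $\sigma$-trace identity gives $\chi t=t\chi$.

### Part (1)

If $\sigma=1$, then $\beta_K$ and $\beta_A$ are pairings. The Lie algebra of Lemma 2 is $HC_{(\delta,1)}(K)$ for $K$, because $\iota$ is bijective. For $A$ it is $\mathrm{Ham}(A,\tau)$ by definition. Functoriality for $(\Phi,\chi)$ proves (1).

### Part (2)

We imitate the passage from a twisted trace to a trace on a crossed product by $\mathbb Z$. Let $(O,M,\beta)$ be either of the two triples above, and let $s\in O(1)$ be the invertible element given by $\sigma$. Then $t\beta=\beta\circ_1s$.

Write $\varphi(f_0,\dots,f_n)$ for simultaneous insertion. Put
$$O^s=\{f:sf=f(s,\dots,s)\},\qquad M^s=\{\varphi:\varphi(s,\dots,s)=\varphi\}.$$
These are closed under insertions, $M^s$ is stable under $t$, and we have $\mu,e\in O^s$ and $\beta\in M^s$.

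On $\widetilde O=O^s[u^{\pm1}]$ and $\widetilde M=M^s[u^{\pm1}]$ define
$$(\varphi u^j)\circ_i(fu^l)=\varphi(1,\dots,1,f,s^l,\dots,s^l)\,u^{j+l},$$
where $f$ occupies slot $i$ and $\varphi$ lies in $O^s$ or $M^s$. On $\widetilde M(n)$ define
$$\tilde t(\varphi u^j)=(t\varphi)(1,\dots,1,s^j)\,u^j.$$

We check that $\widetilde O$ is an operad with multiplication and that $\widetilde M$ is a cyclic $\widetilde O$-module, omitting the powers of $u$.

- The unit axioms and associativity for nested insertions follow directly from the formula.
- Insert $fu^l$ in one slot and $gu^{l'}$ in a later slot. The two orders of insertion differ only in the later slot, where they give $s^lg$ and $g(s^l,\dots,s^l)$. These are equal.
- Both sides of the first identity in (1) equal $(t\varphi)(1,\dots,1,f,s^l,\dots,s^l,s^{j+l})$, with $f$ in slot $i-1$.
- The two sides of the second identity in (1) are $(t\varphi)(s^l,\dots,s^l,s^{j+l}f)$ and $(t\varphi)(1,\dots,1,s^jf)$. They agree because $t\varphi\in M^s$.
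- Finally, $\tilde t^{\,n+1}$ sends $\varphi$ to $\varphi(s^j,\dots,s^j)=\varphi$.

Since $t\beta=\beta\circ_1s$, the element $\beta u^{-1}$ is a pairing. Its associated map is $fu^l\mapsto(\iota f)u^{l-1}$.

The cyclic cochains in $M^su^{l-1}$ compute $HC_{[l]}(K)$ and $HC_{[l]}(A)$ respectively. On $O_A^su^l$, the differential is the Hochschild differential with right action twisted by $\sigma^l$. For $K$, formula (7) gives $(\iota v)(s,\dots,s)=\iota(\mathrm{Ad}\,\sigma^{-1}(v))$, so $\iota:O_K^s\to M_K^s$ is bijective.

The Lie algebras of Lemma 2 are therefore the two direct sums in (2). Functoriality finishes the proof. ∎

**Remarks.** By Lemma 1, the full map $\chi_\tau$, including its non-invariant part, is a morphism of Lie modules over $\mathrm{Cotor}_K(k,k)$. Also, Lemmas 1 and 2 do not use $e$. After discarding arity zero, Theorem A therefore holds in positive degrees for nonunital algebras, such as the crossed products used by Connes and Moscovici.

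## 4. Existence of BV structures

### The positive part of Theorem B

The map
$$\theta(h)=S_\delta^2(h)=\delta(h_{(1)})S^2(h_{(2)})\delta(Sh_{(3)})$$
is a bialgebra endomorphism of $K$. It acts on $O_K$ by $\theta^{\otimes n}$. Rotation (8) makes $M_K$ a $\theta$-cyclic module with pairing $\beta_K$.

On the algebra side put
$$\theta f=\nu f(\nu^{-1},\dots,\nu^{-1}),\qquad (t\varphi)(a_0,\dots,a_n)=\varphi(\nu^{-1}a_n,a_0,\dots,a_{n-1}).$$
Then $M_A$ is $\theta$-cyclic and $\beta_A$ is a pairing. The map $\iota$ is bijective by nondegeneracy.

Applying $\chi$ to (7) gives $\tau(h(a)b)=\tau(a\,S_\delta(h)(b))$. Hence
$$\tau\big(b\,\nu(ha)\big)=\tau\big(h(a)b\big)=\tau\big(a\,S_\delta(h)(b)\big)=\tau\big(S_\delta(h)(b)\,\nu a\big)=\tau\big(b\,\theta(h)(\nu a)\big).$$
Thus $\nu(ha)=\theta(h)(\nu a)$. It follows that $\Phi\theta=\theta\Phi$ and $\chi t=t\chi$.

By Lemma 3, $\Phi:O_K^\theta\to O_A^\theta$ is a morphism of cyclic operads with multiplication. Under the hypotheses, $\theta$ is semisimple on $K^{\otimes n}$ and on the finite-dimensional space $O_A(n)$. The two suboperads therefore compute $\mathrm{Cotor}_K(k,k)$ and $HH(A,A)$. Menichi's theorem gives the result. ∎

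### Theorem C, (1) ⇒ (2)

We use two theorems of Radford about a finite-dimensional Hopf algebra $H$.

- [R1] There is a group-like $a\in H$ with $S^4=\mathrm{Ad}(a)\,C$, where $C(h)=\alpha^{\pm1}(h_{(1)})h_{(2)}\alpha^{\mp1}(h_{(3)})$. The sign will not matter.
- [R2, Theorem 3(a)] Let $I\ne0$ be a right integral on $H$, so that $I(h_{(1)})h_{(2)}=I(h)1$. It is nondegenerate, and $I(xy)=I(S^2(Wy)\,x)$, where $W(y)=\alpha(y_{(1)})y_{(2)}$.

Assume $2m\neq0$ in $k$ and $\alpha^m=\varepsilon$. Then $C^m=W^m=1$.

Group-like elements of $H$ have finite order. Choose a power $c$ of $a$ such that the order of $c^2a$ is invertible in $k$. In characteristic zero take $c=1$. In odd characteristic $p$, take the square root of the inverse of the $p$-part of $a$ in the cyclic $p$-group that it generates.

Put $T=\mathrm{Ad}(c)S^2$. The automorphisms $S^2$ and $C$ fix group-like elements, so they commute with conjugation by them. Hence $T^2=\mathrm{Ad}(c^2a)\,C$ has finite order invertible in $k$. Since $2\neq0$, so does $T$.

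Let $K=H^*$ act on $A=H$ by $f\cdot h=h_{(1)}f(h_{(2)})$. Then $\mathrm{Cotor}_K(k,k)=\mathrm{Ext}_H(k,k)$, and $\Phi$ is the inclusion of [FS, M2]. Composition with $\varepsilon:H\to k$ is a ring retraction of $\Phi$.

Put $\delta(f)=f(c)$ and $\tau(h)=I(c^{-1}h)$. Then $\tau$ is nondegenerate. It is $\delta$-invariant because $\tau(h_{(1)})h_{(2)}=\tau(h)c$. Moreover
$$S_\delta^2(f)=f\circ T,\qquad \tau(xy)=I\big(S^2(Wy)c^{-1}x\big)=\tau\big(TW(y)\,x\big).$$
Thus $\nu^{-1}=TW$. Since $T$ is a Hopf automorphism with $\alpha T=\alpha$, it commutes with $W$. Both $S_\delta^2$ and $\nu$ therefore have finite order invertible in $k$, so they are semisimple. Theorem B applies. ∎

The last two paragraphs work in any characteristic whenever $\alpha$ and some $T=\mathrm{Ad}(c)S^2$, with $c$ group-like, have orders invertible in $k$. Menichi's result (2) is the case where both orders are $1$.

## 5. Hopf algebras with no BV structure

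A BV operator satisfies
$$[X,Y]=\pm\big(B(XY)-B(X)Y-(-1)^{\deg X}XB(Y)\big),\tag{9}$$
with a sign depending only on the degrees. This gives the following obstruction at once.

**Lemma 4.** *Suppose a Gerstenhaber algebra has a linear operator satisfying (9). Let the $X_j$ have a common degree, and likewise the $Y_j$. If $\sum X_jY_j=0$, then $\sum[X_j,Y_j]$ lies in the ideal generated by the $X_j$ and $Y_j$.* ∎

In this section $\operatorname{char}k=p>0$, and the index $i$ on $x_i,y_i$ runs over $0,\dots,2p-2$.

### 5.1. The construction

Let $U$ be the restricted enveloping algebra of a Heisenberg Lie algebra, with primitive generators $x_i,y_i,w$ and relations
$$[y_i,x_i]=w,\qquad x_i^p=y_i^p=w^p=0.$$
All other pairs of generators commute.

Let $K_0=U\otimes k[g]/(g^p-1)$ as an algebra. Make it a bialgebra by
$$\Delta g=g\otimes g,\qquad \Delta x_i=x_i\otimes1+g\otimes x_i,\qquad\Delta y_i=y_i\otimes1+g\otimes y_i,\qquad\Delta w=w\otimes1+g^2\otimes w.$$

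The algebra $K_0$ has a $\mathbb Z/p$-grading with $x_i,w,g$ in degree $1$ and $y_i$ in degree $0$. Multiplying its Euler derivation by the central element $w$ gives a derivation $D$:
$$Dx_i=wx_i,\qquad Dy_i=0,\qquad Dw=w^2,\qquad Dg=wg.$$
For $v\in\{x_i,w,g\}$ we have $D^nv=n!\,w^nv$. So the derivation $D^p$ vanishes, and $z^p$ is central in the Ore extension $K_0[z;D]$, where $[z,v]=Dv$. Define
$$K=K_0[z;D]/(z^p).$$
The ordered monomials in $z$, the $x_i$, the $y_i$, $w$, $g$, with all exponents below $p$, form a basis. Hence $\dim K=p^{4p+1}$. The relations among $z,w,g$ are of the Jordan type studied in [CLW].

**Lemma 5.** *The formula*
$$\Delta z=z\otimes1+g^2\otimes z+\sum_ix_ig\otimes y_i$$
*makes $K$ a Hopf algebra. The modular character of $H=K^*$ satisfies $\alpha^p=\varepsilon$. If $p=2$, then $\alpha=\varepsilon$.*

*Proof.* Call the right-hand side $Z$. Direct computation gives
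$$\begin{aligned}
[Z,\Delta g]&=wg\otimes g+g^3\otimes wg=\Delta(wg),\\
[Z,\Delta y_i]&=wg\otimes y_i-wg\otimes y_i=0,\\
[Z,\Delta x_i]&=wx_i\otimes1+wg\otimes x_i+g^3\otimes wx_i+x_ig^2\otimes w=\Delta(wx_i),\\
[Z,\Delta w]&=w^2\otimes1+2wg^2\otimes w+g^4\otimes w^2=\Delta(w^2).
\end{aligned}$$

We must also show $Z^p=0$. Write $Z=z\otimes1+Q$. The summands of $Q$ commute and have zero $p$-th powers, so $Q^p=0$. We have $[z\otimes1,Q]=2(w\otimes1)Q$, and inductively
$$\mathrm{ad}(z\otimes1)^nQ=(n+1)!\,(w^n\otimes1)Q.$$
All these elements commute with one another. Jacobson's formula therefore reduces to
$$Z^p=z^p\otimes1+Q^p+\mathrm{ad}(z\otimes1)^{p-1}Q=0.$$

Thus $\Delta$ is an algebra map. Both iterated coproducts of $z$ equal
$$z\otimes1\otimes1+g^2\otimes z\otimes1+g^2\otimes g^2\otimes z+\sum_i\big(x_ig\otimes y_i\otimes1+x_ig\otimes g\otimes y_i+g^2\otimes x_ig\otimes y_i\big).$$
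With $\varepsilon(z)=0$, $K$ is a bialgebra. It is graded by
$$\operatorname{wt}g=0,\qquad\operatorname{wt}x_i=\operatorname{wt}y_i=1,\qquad\operatorname{wt}w=\operatorname{wt}z=2.$$
Its weight-zero part is the group algebra of $\langle g\rangle$, so $K$ has an antipode.

Group-like elements of $K$ have weight zero, so they are powers of $g$. Since $\alpha$ is group-like in $H^*=K$, we get $\alpha^p=\varepsilon$.

Let $p=2$. The top-weight part of $K$ has basis $\omega,\omega g$, where $\omega=zx_0x_1x_2y_0y_1y_2w$ has weight $10$. The components of $\Delta(\omega g^j)$ of weights $(10,0)$ and $(0,10)$ are $\omega g^j\otimes g^j$ and $g^{10+j}\otimes\omega g^j$. Let $\Lambda\in K^*$ take the coefficient of $\omega$. Since $g^{10}=1$,
$$(\Lambda\otimes1)\Delta h=\Lambda(h)1=(1\otimes\Lambda)\Delta h\qquad(h\in K).$$
So $\Lambda$ is a two-sided integral in $H$, and $\alpha=\varepsilon$. ∎

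### 5.2. A relation in cohomology

For homogeneous $v_1,\dots,v_n\in U$, define $\psi:U^{\otimes n}\to K^{\otimes n}$ by
$$\psi(v_1\otimes\dots\otimes v_n)=v_1g^{r_1}\otimes\dots\otimes v_ng^{r_n},\qquad r_j=\sum_{q>j}\operatorname{wt}v_q.$$
The element $g$ is central in $K_0$, and the iterated coproduct of $v\in U$ in $K_0$ is $\psi$ applied to its iterated coproduct in $U$. Consequently
$$\psi(f\circ_jf')=\psi f\circ_j\psi f'\qquad\text{whenever }p\mid\operatorname{wt}f'.\tag{10}$$
Indeed, the two sides differ only by a factor $g^{\operatorname{wt}f'}$ in each slot before the $j$-th.

Let $E\subset\mathrm{Cotor}_U(k,k)$ be the part of weight divisible by $p$. By (10), $\psi$ induces a morphism of Gerstenhaber algebras
$$\psi_*:E\to\mathrm{Cotor}_K(k,k).$$

The cobar complex is the tensor algebra, with $dh=1\otimes h-\Delta h+h\otimes1$ on generators. The primitives $x_i,y_i,w$ of $U$ give degree-one classes, denoted by the same letters. Their brackets are their commutators. Put $\pi=\sum_ix_i\otimes y_i$, a $2$-cocycle for $U$.

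**Lemma 6.** *If $c$ is a cobar cocycle for $U$ with $\operatorname{wt}c\equiv-2\pmod p$, then $\psi_*(\pi c)=0$.*

*Proof.* By (10), $\psi$ commutes with the inner cofaces. Also $\psi(c\otimes1)=\psi c\otimes1$ and $\psi(1\otimes c)=g^{-2}\otimes\psi c$. Since $dc=0$, we obtain
$$d\psi c=(1-g^{-2})\otimes\psi c.$$
For $z'=zg^{-2}$,
$$dz'=z'\otimes(1-g^{-2})-\sum_ix_ig^{-1}\otimes y_ig^{-2}.$$
Therefore $d(z'\otimes\psi c)=dz'\otimes\psi c-z'\otimes d\psi c=-\psi(\pi\otimes c)$. ∎

### 5.3. A detecting homomorphism

Let $V$ have basis $w,y_1,\dots,y_{2p-2}$; note that $y_0$ is omitted. Define $\ell:K\to V$ by $\ell(vg^j)=v$ for $v$ in this basis, and $\ell=0$ on all other basis monomials of $K$.

**Lemma 7.** *The formula $h_1\otimes\dots\otimes h_n\mapsto\ell(h_1)\wedge\dots\wedge\ell(h_n)$ induces a ring homomorphism $\rho:\mathrm{Cotor}_K(k,k)\to\bigwedge V$.*

*Proof.* Since $\ell(1)=0$, it suffices to show that $\ell(h_{(1)})\wedge\ell(h_{(2)})=0$ for all $h\in K$.

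Let $J=zK+\sum x_iK$. The relation $x_iz=zx_i-x_iw$ and induction on the degree in $z$ show that $J$ is spanned by the basis monomials involving $z$ or some $x_i$. Hence $\ell(J)=0$. The elements $\Delta z$ and $\Delta x_i$ lie in the right ideal $J\otimes K+K\otimes J$, so all of $\Delta J$ does. This settles $h\in J$.

The remaining basis monomials are products of the commuting elements $y_i,w,g$. For these the expression is zero unless $h=vv'g^j$ with $v,v'$ in the basis of $V$. In that case it equals $v\wedge v'+v'\wedge v=0$. ∎

### 5.4. End of the proof of Theorem C

In $\mathrm{Cotor}_U(k,k)$ form the cup products
$$c=y_1\cdots y_{2p-2},\qquad X_0=x_0\,y_1\cdots y_{p-1},\qquad Y_0=y_0\,y_p\cdots y_{2p-2}.$$
The classes $X_0$ and $Y_0$ have degree and weight $p$, so they lie in $E$. The only nonzero bracket between a factor of $X_0$ and a factor of $Y_0$ is $[x_0,y_0]=-w$. The Leibniz rule gives
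$$[X_0,Y_0]=\pm wc.$$

If $p$ is odd, then $y_i^2=0$ by graded commutativity, so
$$\pi c=\pm X_0Y_0.$$
If $p=2$, then
$$\pi c=X_0Y_0+X_1Y_1+X_2Y_2,$$
where $X_1=x_1y_2$, $Y_1=y_1^2$, $X_2=x_2y_1$ and $Y_2=y_2^2$. These four classes lie in $E$. Also $[X_1,Y_1]=[X_2,Y_2]=0$, since derivations of a commutative ring of characteristic $2$ kill squares.

In both cases, Lemma 6 gives
$$\sum_j\psi_*(X_j)\,\psi_*(Y_j)=0\quad\text{in }\mathrm{Cotor}_K(k,k)=\mathrm{Ext}_H(k,k).$$
The homomorphism $\rho$ kills every $\psi_*X_j$ and $\psi_*Y_j$, since each contains some $x_i$, or $y_0$, or a repeated $y_i$. However,
$$\rho\Big(\sum_j[\psi_*X_j,\psi_*Y_j]\Big)=\pm\rho\psi_*(wc)=\pm\,w\wedge y_1\wedge\dots\wedge y_{2p-2}\ne0.$$
By Lemma 4, no linear operator on $\mathrm{Ext}_H(k,k)$ satisfies (9).

The inclusion into $HH(H,H)$ preserves products and brackets, and $\rho$ extends to $HH(H,H)$ through the ring retraction of §4. The same argument therefore shows that no linear operator on $HH(H,H)$ satisfies (9).

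If $2m=0$ in $k$, then $p=2$ or $p\mid m$. In either case $\alpha^m=\varepsilon$ by Lemma 5, so (3) and (4) both fail. Since (2) implies both (3) and (4), Theorem C follows. ∎

**Remark.** In $K$ we have $S(z)=-g^{-2}(z-\sum x_iy_i)$, so $S^2(z)=z+(2p+1)w=g^{-1}zg$. Since $S^2$ fixes $K_0$, the pair $(\varepsilon,g^{-1})$ is a modular pair in involution. Thus the BV half of Menichi's theorem fails for general modular pairs, even with $A=k$. The bracket of Theorem A(2) is nonzero here: the weight-one classes $x_0g^{-1}$ and $y_0g^{-1}$ have bracket $-wg^{-2}\neq0$ in $HC_{[2]}(K)$.

## 6. Both hypotheses of Theorem B are needed

Let $k$ be any field.

**The hypothesis on $S_\delta^2$.** Take $A=k$ and $\delta=\varepsilon$. Let $K$ be the free algebra on $x,y,z$, with $x,y$ primitive and $\Delta z=z\otimes1+1\otimes z+x\otimes y$. This is a connected graded Hopf algebra.

The cup product of the classes $x$ and $y$ vanishes, because $dz=-x\otimes y$. Their bracket is the primitive element $xy-yx$, which is not in $kx+ky$. By Lemma 4, $\mathrm{Cotor}_K(k,k)$ is not BV.

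**The hypothesis on $\nu$.** Take $K=k$. Let $R=k[c,v,w]/(c,v,w)^2$, and let $\gamma$ be the automorphism fixing $c,w$ and sending $v$ to $v+w$. Let $A=R\oplus R^*$, where $R^*$ is a square-zero ideal and
$$r\varphi=\varphi(r\,-),\qquad\varphi r=\varphi(\gamma(r)\,-).$$
The functional $\tau(r+\varphi)=\varphi(1)$ is nondegenerate, and $c$ is central.

Let $\xi$ be the derivation of $R$ with $\xi c=w$ and $\xi v=\xi w=0$. It commutes with $\gamma$, so $\xi\varphi=-\varphi\circ\xi$ extends it to a derivation of $A$. We have
$$c\,\xi(r)=0=[v,r],\qquad c\,\xi(\varphi)=-w\varphi=[v,\varphi].$$
Thus $c\cup\xi$ is inner and vanishes in $HH^1(A,A)$. But $[\xi,c]=w\notin cA$. By Lemma 4, the Hochschild cohomology of this $8$-dimensional Frobenius algebra is not BV. This completes the proof of Theorem B. ∎
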